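\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\bp}{{\bar P}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\dr}{\mathbf{d}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title[Induced Dirac structures for non-proper actions]{Induced Dirac structures on isotropy type manifolds of non-proper actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
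Jotz and Ratiu proved that two methods of singular Dirac reduction agree for proper actions. We extend their theorem to non-proper actions and give a necessary and sufficient condition for it to hold on a nondegenerate isotropy type manifold. For proper actions, and along the closed orbits of real reductive linear groups, the two methods are shown to agree under a strictly weaker hypothesis on the Dirac structure. The proof of this uses an averaging operator on smooth sections for noncompact real reductive groups.

\noindent\textbf{AMS Classification:} 53D17, 70G65, 22E45, 14L24

\noindent\textbf{Keywords:} Dirac structures, singular reduction, non-proper action, real reductive group.
\end{abstract}

\section{Introduction}

Dirac structures \cite{Co} give a common language for two-forms, bivector fields and foliations. When a Lie group $G$ preserves a Dirac structure $\D$ on a manifold $M$, one wants to transfer $\D$ to the quotient. Most reduction theorems, including the more recent ones in \cite{FM}, \cite{BM}, \cite{AAFM}, require this quotient to be a manifold.

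For a proper action the quotient is a stratified space, and two methods are available on each stratum $\bp$. Jotz, Ratiu and \'Sniatycki \cite{JRS} push forward the descending sections of $\D$. Jotz and Ratiu \cite{JR}, following the treatment of Poisson manifolds in \cite{FOR}, restrict $\D$ to a manifold $Q$ of points with a fixed isotropy group $H$ and then divide by the normalizer of $H$. Both methods involve a distribution $\D\cap(\T\oplus\V_G^\circ)$, recalled in Section \ref{sec:actions}. It is shown in \cite{JR} that the second method yields a Dirac structure if this distribution is smooth, which we call condition (S). The main theorem of \cite{JR} states that the two methods agree if the distribution is spanned by descending sections, which we call condition (D).

The proofs integrate over the compact group $H$. They do not apply to the Lorentz group acting on phase space, or to $\mathrm{SL}(n,\R)$ acting by conjugation on tuples of matrices. To our knowledge, the theorem has not been extended beyond proper actions.

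Our first goal is to remove properness. For an arbitrary action, $Q$ inherits a Dirac structure as soon as its normal representation has no trivial composition factor (Theorem \ref{thm:Q}). If moreover the quotient of $Q$ is a manifold, the comparison theorem of \cite{JR} holds for all invariant Dirac structures \emph{if and only if} the vectors and covectors of $\bp$ lift to descending vector fields and basic one-forms (Theorem \ref{thm:comp}). This is the case whenever there are tubes with completely reducible isotropy representations.

Our second goal is to weaken the hypothesis on $\D$. Suppose that there are tubes with real reductive isotropy representations. This covers all proper actions and all closed orbits of real reductive linear groups. We compute the outcome of the first method for an arbitrary invariant $\D$, and deduce that \emph{condition} (S) \emph{alone makes the two methods agree} (Theorem \ref{thm:main}). This is stronger than the theorem of \cite{JR} even for proper actions of connected groups. The main step is the construction of an average of smooth sections that preserves every invariant distribution (Theorem \ref{thm:av}). Its general plan, an induction through slices with a separate treatment of Taylor series, comes from the work of Schwarz \cite{Sc} and Luna \cite{Lu2} on smooth invariant functions.

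The last section tests the assumptions. The condition on the normal representation cannot be dropped, and neither can the tubes. Among real algebraic groups, the comparison theorem holds in all rational representations exactly for the reductive ones. Finally, complete reducibility is enough under (D), but not under (S).

\subsubsection*{Notation and conventions}
Manifolds, maps and sections are $C^\infty$. Lie groups are second countable and may be disconnected. The action of $g\in G$ on points, vectors and covectors is written as multiplication by $g$. We set $\V(m)=T_m(G\cdot m)$. Vectors in $\V(m)$ are \emph{vertical}, and covectors in its annihilator $\V(m)^\circ$ are \emph{horizontal}. A \emph{distribution} in a vector bundle is a family of linear subspaces of the fibers. It is \emph{smooth} if each of its vectors lies on a local section with values in it. A smooth distribution of constant rank is a subbundle.

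\section{Generalities on Dirac structures and representations}

\subsection{Dirac structures and their images}
The bundle $\mathsf P_M=TM\oplus T^*M$ carries the pairing and the bracket
\[
\langle (u,\alpha),(v,\beta)\rangle=\beta(u)+\alpha(v),\qquad
[(X,\alpha),(Y,\beta)]=([X,Y],\pounds_X\beta-\mathbf i_Y\dr\alpha).
\]
As in \cite{JR}, a \emph{Dirac structure} is a Lagrangian subbundle $\D\subseteq\mathsf P_M$. The expression $\Upsilon(\sigma_1,\sigma_2,\sigma_3)=\langle[\sigma_1,\sigma_2],\sigma_3\rangle$ is a tensor on $\D$, and $\D$ is \emph{integrable} if this tensor vanishes.

Given $\phi:N\to M$, we call $(v,\alpha)\in\mathsf P_N(n)$ and $(w,\beta)\in\mathsf P_M(\phi(n))$ \emph{related} if $w=T_n\phi(v)$ and $\alpha=\beta\circ T_n\phi$. The elements related to a Lagrangian subspace on one side form a Lagrangian subspace on the other, its \emph{backward} or \emph{forward image}. Related triples of sections have the same value of $\Upsilon$. See \cite{Bu} for these facts. The next lemma is also standard.

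\begin{lemma}\label{lem:push}
Let $p:N\to\bar N$ be a surjective submersion and $\D$ a Dirac structure on $N$. Assume that the forward image of $\D(n)$ depends only on $p(n)$, and denote the resulting distribution by $p(\D)$. If $\D\cap\ker Tp$ has constant rank, then $p(\D)$ is smooth. If $p(\D)$ is smooth and $\D$ is integrable, then $p(\D)$ is integrable.
\end{lemma}

\begin{proof}
Let $N_0$ be the open dense set on which $\D\cap\ker Tp$ has locally constant rank. Over $N_0$, the orthogonal of $\D+\ker Tp$ is a vector bundle. It consists of the elements of $\D$ that are related to some element of $\mathsf P_{\bar N}$, so it maps with constant rank onto the pullback of $p(\D)$. Hence $p(\D)$ is smooth over $p(N_0)$, and its sections there are locally related to sections of $\D$. If $\D$ is integrable, $\Upsilon$ thus vanishes on $p(\D)$ over the dense set $p(N_0)$.
\end{proof}

\subsection{The group algebra}
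The \emph{weight} of a finite sum $a=\sum c_ih_i\in\R[H]$ is $\sum c_i$. Elements of weight one will replace the Haar measure.

\begin{lemma}\label{lem:alg}
If a finite-dimensional representation $V$ of a group $H$ has no trivial composition factor, then some $a\in\R[H]$ of weight one annihilates $V$.
\end{lemma}

\begin{proof}
Suppose that $V$ is simple and nontrivial. The image of $\R[H]$ in $\operatorname{End}V$ is a simple algebra, in which the elements of weight zero give a nonzero two-sided ideal. So some $b$ of weight zero acts as the identity, and we take $a=1-b$. In general, multiply the elements obtained from the factors of a composition series.
\end{proof}

In particular, if $V$ is completely reducible, the invariant projection $v\mapsto v^H$ onto the fixed vectors is given by an element of weight one.

\subsection{Real reductive groups}
A subgroup $H\subseteq\GL(V)$ is \emph{real reductive} if, for some inner product, $H=K\exp\lie p$ with $K$ a compact group of orthogonal maps and $\lie p$ a linear space of symmetric maps. Such a group is closed, has finitely many components, and is stable under transposition. Every subrepresentation of a finite sum of tensor products of $V$ and $V^*$ is completely reducible, and the image of $H$ in it is again real reductive. Compact groups are examples, and so are reductive real algebraic groups in their rational representations \cite[2.2]{RS}.

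For any action of a Lie group $G$, a \emph{tube} at a point $m$ is an invariant open neighborhood identified equivariantly with $G\times_{G_m}B$, so that $m=[e,0]$. Here $B$ is an invariant open neighborhood of $0$ in a representation of $G_m$, the \emph{slice representation}.

We shall use the following slice and quotient theorems. In this generality they are due to Heinzner and Schwarz \cite{HS}; see \cite[\S3]{HSS} for the statements, and \cite{Lu1}, \cite{RS} for the algebraic case.

\begin{theorem}\label{thm:HS}
Let $H=K\exp\lie p\subseteq\GL(V)$ be real reductive and $Y\subseteq V$ a closed invariant submanifold. Let $\M$ be the set of points of $Y$ that have minimal length in their orbit.
\begin{itemize}
\item[(i)] The closure of each orbit $H\cdot y$ meets $\M$ in exactly one $K$-orbit $\kappa(y)$, and $\kappa:Y\to\M/K$ is continuous. An orbit is closed if and only if it meets $\M$.
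\item[(ii)] If $x\in\M$, then $H_x$ is real reductive, and there is a tube at $x$ whose slice representation is an $H_x$-invariant subspace of $T_xY\subseteq V$.
\end{itemize}
\end{theorem}

Two consequences will be needed. First, $\delta(y):=\inf_{h\in H}|hy|=|\kappa(y)|$ is continuous. Second, if $U\subseteq Y$ is open and invariant, then
\begin{equation}\label{eq:sat}
U':=\kappa^{-1}(\kappa(U\cap\M))
\end{equation}
is an open subset of $U$. It contains all closed orbits lying in $U$, and it contains the closure of each of its orbits.

\section{Isotropy type manifolds and invariant averages}\label{sec:actions}

\subsection{Isotropy type manifolds of an arbitrary action}
Let $G$ act on $M$ and let $H$ be a closed subgroup. Denote by $M^H$ its fixed point set and by $M_H$ the set of points with isotropy group $H$. An \emph{isotropy type manifold} is an embedded submanifold $Q$ that is a connected component of $M'\cap M_H$, for some invariant subset $M'\subseteq M$. The usual choices of $M'$ are $M$ itself and the union of the closed orbits. We call $Q$ \emph{nondegenerate} if no $H$-module $T_qM/T_qQ$, $q\in Q$, has a trivial composition factor.

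The normalizer $N(H)$ permutes the components of $M'\cap M_H$. The stabilizer $N_Q$ of $Q$ is therefore an open subgroup of $N(H)$, and it contains every $g\in G$ such that $gQ$ meets $Q$. An $H$-fixed vector at the base point of $G/H$ extends to an invariant vector field, whose flow consists of right translations by elements of $N(H)$. Hence $\V(q)\cap T_qQ=T_q(N_Q\cdot q)$. It follows that $G\times_{N_Q}Q\to M$ is an injective immersion. Its image $P=G\cdot Q$ has tangent space $T_qP=T_qQ+\V(q)$ at $q\in Q$.

We call $Q$ \emph{admissible} if it is nondegenerate and $Q/N_Q$ is a manifold, not necessarily Hausdorff, for which $\pi_Q:Q\to Q/N_Q$ is a submersion. We then identify $Q/N_Q$ with $\bp:=P/G$ through the canonical bijection, which is the map $\Phi$ of \cite{JR}. The projection $\pi_P:P\to\bp$ is a submersion with vertical bundle $\V|_P$. For $q\in Q$ and $\bar q=\pi_Q(q)$, define
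\[
r_q:\ \mathsf C(q):=T_qP\times\V(q)^\circ\longrightarrow\mathsf P_\bp(\bar q),\qquad
r_q(v,\alpha)=(T_q\pi_P(v),\bar\alpha),
\]
where $\bar\alpha\circ T_q\pi_P=\alpha|_{T_qP}$. These maps form a smooth bundle map over $Q$. They are $H$-invariant, so
\begin{equation}\label{eq:ra}
r_q\circ a=r_q\qquad\text{for every $a\in\R[H]$ of weight one.}
\end{equation}

\subsubsection*{Descending sections}
A vector field $X$ on an invariant open set is \emph{descending} if $g^*X-X$ is vertical for all $g\in G$. A one-form on an invariant open set is \emph{basic} if it is invariant and horizontal. Their values span distributions $\T\supseteq\V$ and $\V_G^\circ$, respectively. A section $(X,\alpha)$ of $\mathsf P_M$ is \emph{descending} if $X$ is descending and $\alpha$ is basic. For proper actions of connected groups these are the notions of \cite{JRS} and \cite{JR}, because in both definitions a descending vector field is locally the sum of an invariant and a vertical one.

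Let $Q$ be admissible and $X$ descending. The class of $X(q)$ in $T_qM/T_qP$ is $H$-fixed, hence zero by nondegeneracy. Thus $\T(q)\times\V_G^\circ(q)\subseteq\mathsf C(q)$, and a descending section $\sigma$ induces a local section $\bar q\mapsto r_q(\sigma(q))$ of $\mathsf P_\bp$. For an invariant Dirac structure $\D$, the method of \cite{JRS} produces the smooth distribution
\[
\D_\bp(\bar q)=\{r_q(\sigma(q))\mid\sigma\text{ is a descending section of }\D\text{ defined at }q\}.
\]
Put $\I=\D\cap(\T\oplus\V_G^\circ)$. We consider the following conditions, required for all $q\in Q$.
\begin{itemize}
\item[(S)] Each vector of $\I(q)$ lies on a local section of $\I$.
\item[(D)] Each vector of $\I(q)$ lies on a descending section of $\D$.
\item[(L)] $r_q$ maps $\T(q)\times\V_G^\circ(q)$ onto $\mathsf P_\bp(\bar q)$.
\end{itemize}
Condition (D) implies (S), and it holds for every invariant Poisson structure. The lifting condition (L) concerns only the action.

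\subsection{Reductive tubes}
Let $U=G\times_HB$ be a tube at $q$, with slice representation $S$. We call it \emph{completely reducible} if the $H$-module $\lie g\oplus S$ is, and \emph{reductive} if the image of $H$ in $\GL(\lie g\oplus S)$ is real reductive. We give the same names to an isotropy type manifold $Q$ if it is open in $M^H$ and each of its points has such a tube.

\begin{lemma}\label{lem:tube}
Near a point $q$ with a completely reducible tube, $M^H$ and $M_H$ coincide and form a submanifold with tangent space $(T_qM)^H$. A completely reducible isotropy type manifold is admissible and satisfies {\rm(L)}.
\end{lemma}

\begin{proof}
Split $\lie g=\lie h\oplus\lie m$ invariantly, so that $T_qM\cong\lie m\oplus S$. The points $[\exp\xi,b]$, with $\xi\in\lie m^H$ and $b\in B^H$ small, form a submanifold $Q'\subseteq M_H$ with tangent space $(T_qM)^H$. Choose $h_1,\dots,h_k\in H$ whose common fixed space in $T_qM$ is $(T_qM)^H$. In a chart, the map $x\mapsto(h_ix-x)_i$ vanishes on $Q'$, and its differential at $q$ has kernel $T_qQ'$. Its zero set near $q$ is therefore $Q'$. This proves the first claim.

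If $Q$ is completely reducible, then $T_qQ=(T_qM)^H$, so $Q$ is nondegenerate. The map $f:U\to S^H$, $f[g,b]=b^H$, is smooth and invariant. On $Q'$ it is a submersion, and it takes the same value at two points exactly when they lie in the same orbit. So it defines a chart of $Q/N_Q$. The transition maps are smooth because $f$ has the smooth local section $b\mapsto[e,b]$. The components of $\dr f$ and the invariant vector fields $[g,b]\mapsto\frac{d}{dt}\big|_{t=0}[g,b+tw]$, $w\in S^H$, give (L).
\end{proof}

\subsubsection*{Proper actions}
By the tube theorem, every component of every $M_H$ is reductive. The manifolds $\bp$ are the orbit type strata of $M/G$.

\subsubsection*{Closed orbits of real reductive groups}
Let $G\subseteq\GL(V)$ be real reductive, let $M\subseteq V$ be a closed invariant submanifold, and let $M'$ be the union of the closed orbits. By Theorem \ref{thm:HS}, each $q\in M'\cap M_H$ has a reductive tube $U=G\times_HB$. For small $b\in B^H$, the orbit of $[e,b]$ is closed in $U$ and lies in the set $U'$ of \eqref{eq:sat}, so it is closed in $M$. By the proof of Lemma \ref{lem:tube}, $M'\cap M_H$ is thus open in $M^H$, and all its components are reductive isotropy type manifolds. The corresponding manifolds $\bp$ partition the Hausdorff space $M/\!\!/G\cong\M/K$ of closed orbits. They are its \emph{Luna strata}.

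\subsection{The invariant average for real reductive groups}
Let $S$ and $E$ be representations of $H$. The group acts on $C^\infty(S,E)$ by $(hs)(x)=h\,s(h^{-1}x)$. Consider the affine subspace
\[
\Aff_s(x)=\{(as)(x)\mid a\in\R[H]\text{ has weight one}\}\subseteq E.
\]
We have $\Aff_s(hx)=h\Aff_s(x)$, and $\Aff_{as}(x)\subseteq\Aff_s(x)$ for $a$ of weight one. If $s$ is invariant, then $\Aff_s(x)=\{s(x)\}$.

\begin{theorem}\label{thm:av}
Let $H\subseteq\GL(S)\times\GL(E)$ be real reductive. There is a continuous linear map $R:C^\infty(S,E)\to C^\infty(S,E)^H$ such that
\[
Rs(x)\in\Aff_s(x)\qquad\text{for all $s\in C^\infty(S,E)$ and all $x\in S$.}
\]
\end{theorem}

\begin{proof}
We argue by induction on $\dim H$ and, in a fixed dimension, on the number of components. Split $S=S^H\oplus W$ invariantly and write its points as $(t,w)$. Apply Theorem \ref{thm:HS} to $Y=W$. The function $\delta$ is positively homogeneous of degree one, and we put $\N=\delta^{-1}(0)$. Let $\|\cdot\|_{l,r}$ be the $C^l$ norm on the set $|t|,|w|\le r$.

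\emph{Step 1: local operators.} Let $x\in\M$, $x\ne0$. Then $L=H_x$ is a proper real reductive subgroup, and there is a tube $H\times_LB\subseteq W$ at $x$, with slice representation $S_x$. For small $\varepsilon>0$, the set $B'=\{b\in S_x\mid\inf_{l\in L}|lb|<\varepsilon\}$ is open and invariant. Its closure lies in $B$, because the infimum is continuous in $b$. Choose a smooth function $f$ on $S_x$, supported in $B$ and equal to $1$ on $B'$, and set $\Omega_x=H\times_LB'$.

Given $s$, apply the inductive hypothesis for the image of $L$ to the map $(t,b)\mapsto f(b)\,s(t,[e,b])$ on $S^H\times S_x$. Restrict the result to $S^H\times B'$ and extend it equivariantly. This defines a continuous linear operator
\[
R_x:C^\infty(S,E)\to C^\infty(S^H\times\Omega_x,E)^H,\qquad R_xs(t,w)\in\Aff_s(t,w).
\]
The same construction applies to scalar functions on $W$.

\emph{Step 2: a dyadic partition of unity.} Suppose that $x\in\M$ and $1\le|x|\le2$. By \eqref{eq:sat}, $\kappa(x)$ has a compact neighborhood whose preimage $Z$ under $\kappa$ lies in $\Omega_x\cap\{\frac12<\delta<4\}$. Take a smooth function on $W$ that equals $1$ on the closed orbit $H\cdot x$ and $0$ outside $Z$. Apply $R_x$ to it, square the result, and extend it by zero. We obtain a smooth invariant function $\chi_x\ge0$ on $W$, supported in $Z$, with $\chi_x(x)=1$.

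Finitely many of these functions, say $\chi_i=\chi_{x_i}$, have a positive sum on the compact set $\M\cap\{1\le|x|\le2\}$. Continuous invariant functions are constant on orbit closures, so the sum is positive on $\{1\le\delta\le2\}$. Divide each $\chi_i$ by $\sum_{j\in\mathbb Z}\sum_i\chi_i(2^jw)$, which is smooth and positive on $W\setminus\N$. Then $\chi=\sum_i\chi_i$ satisfies $\sum_{j\in\mathbb Z}\chi(2^jw)=1$ on $W\setminus\N$. Put
\[
A=\sum_i\chi_iR_{x_i},\qquad(\Lambda_js)(t,w)=s(t,2^{-j}w),\qquad A_j=\Lambda_j^{-1}A\Lambda_j .
\]
If $\N=W$, there are no $x_i$ and $A=0$. Each $A_j$ maps $C^\infty(S,E)$ continuously to $C^\infty(S,E)^H$. The map $A_js$ is supported in $\{2^{-j-1}\le\delta(w)\le2^{2-j}\}$, and
\begin{equation}\label{eq:Aj}
A_js(t,w)\in\chi(2^jw)\Aff_s(t,w).
\end{equation}

\emph{Step 3: growth of the operators $A_j$.} The set $\{|w|=1,\ \delta(w)\le\frac14\}$ is compact, and each of its points is moved into $\{|w|<\frac12\}$ by some element of $H$. Hence there is a finite set $F\subseteq H$ such that, whenever $|w|\ge4\delta(w)$, some $h\in F$ satisfies $|hw|\le|w|/2$. Let $c\ge2$ bound the operator norms on $W$ and $E$ of the elements of $F$ and of their inverses. By iteration, for all $w\in W$ and $n\ge0$ there is $h\in H$ with
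\begin{equation}\label{eq:contract}
|hw|\le\max\bigl(2^{-n}|w|,\,4\delta(w)\bigr),\qquad\|h^{\pm1}\|\le c^n.
\end{equation}

Fix $l\ge0$ and $r\ge16$. Let $j\ge0$, and let $(t,w)$ be a point of the support of $A_js$ with $|t|,|w|\le r$. Since $\delta(2^jw)\le4$, applying \eqref{eq:contract} to $2^jw$ with $n=j$ gives $h$ with $|2^jhw|\le r$. By invariance,
\[
A_js(t,w')=h^{-1}(A\Lambda_js)(t,2^jhw')\qquad\text{for all }w'\in W.
\]
Differentiate at $w'=w$ and use the continuity of $A$. We find constants $C$, $N$, $l'$, $r'$, independent of $j$ and $s$, such that
\begin{equation}\label{eq:growth}
\|A_js\|_{l,r}\le C\,2^{jl}c^{j(l+1)}\|A\Lambda_js\|_{l,r}\le C^2\,2^{jN}\|\Lambda_js\|_{l',r'}\qquad(j\ge0).
\end{equation}

\emph{Step 4: definition of $R$.} By Lemma \ref{lem:alg}, there is $a_k\in\R[H]$ of weight one that acts on the polynomial maps $W\to E$ of degree at most $k$ as the invariant projection onto the fixed ones. Let $s_k$ be the Taylor polynomial of $s$ of order $k$ in $w$ at $w=0$; its coefficients depend smoothly on $t$. Then $s_k^H:=a_ks_k$ is smooth and invariant, depends continuously on $s$, and equals $a_ms_k$ for all $m\ge k$.

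For $a=\sum c_ih_i$, let $|a|$ be the maximum of $\sum|c_i|$ and the norms $\|h_i^{\pm1}\|$ on $W$ and $E$. For $j\ge0$, let $b_j=a_k$, where $k$ is the largest integer with $k\le j$ and $|a_k|\le j+1$. If there is no such $k$, or if $j<0$, let $b_j=1$. Then $|b_j|\le j+1$ for $j\ge0$. Moreover, for each $k$ there is $j_k\ge0$ such that $b_js_k=s_k^H$ for all $j\ge j_k$. Fix $k_0$ with $2^{k_0}>c$ and define
\[
Rs(t,w)=\begin{cases}\sum_{j\in\mathbb Z}A_j(b_js)(t,w)&\text{if }w\notin\N,\\[2pt] s_{k_0}^H(t,w)&\text{if }w\in\N.\end{cases}
\]
The map $Rs$ is invariant and linear in $s$. By \eqref{eq:Aj}, $Rs(t,w)\in\Aff_s(t,w)$ for $w\notin\N$.

Now let $w\in\N$, and suppose that $u\in C^\infty(S,E)$ has vanishing Taylor polynomial $u_{k_0}$. For the elements $h$ in \eqref{eq:contract}, we have $h^{-1}u(t,hw)=O(c^n2^{-nk_0})$, which tends to $0$. Hence $0\in\Aff_u(t,w)$. Taking $u=a_{k_0}s-s_{k_0}^H$ shows that $Rs(t,w)\in\Aff_s(t,w)$. Taking $u=s_k^H-s_{k_0}^H$ shows that $Rs(t,w)=s_k^H(t,w)$ for all $k\ge k_0$.

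\emph{Step 5: smoothness and continuity.} By \eqref{eq:Aj}, $\sum_jA_j(s_k^H)=s_k^H$ off $S^H\times\N$, while every $A_ju$ vanishes on $S^H\times\N$. For $k\ge k_0$ we therefore have, at every point of $S$,
\begin{equation}\label{eq:series}
Rs=s_k^H+\sum_{j<j_k}A_j(b_js-s_k^H)+\sum_{j\ge j_k}A_jb_j(s-s_k).
\end{equation}
Fix $l$ and $r$ as in Step 3, and take $k\ge\max(k_0,l',N)$. On $|w|\le r$, the first sum has only finitely many nonzero terms, since $\delta(w)\le|w|$.

For the second sum, note that $\Lambda_jb_j(s-s_k)$ is a combination of the maps $h_i\,(s-s_k)(t,2^{-j}h_i^{-1}w)$, and that $\|2^{-j}h_i^{-1}\|\le(j+1)2^{-j}\le1$. Taylor's formula gives
\[
\|\Lambda_jb_j(s-s_k)\|_{l',r'}\le C'(j+1)^2\bigl((j+1)2^{-j}\bigr)^{k+1}\|s\|_{k+1+l',r'}.
\]
By \eqref{eq:growth}, the $j$-th term of the second sum has $\|\cdot\|_{l,r}$-norm at most a constant times $(j+1)^{k+3}2^{-j}\|s\|_{k+1+l',r'}$. So \eqref{eq:series} converges in this norm, with a bound by a continuous seminorm of $s$. As $l$ and $r$ are arbitrary, $Rs$ is smooth and $R$ is continuous.
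\end{proof}

\begin{corollary}\label{cor:av}
Let $U$ be a reductive tube at $q$, let $H=G_q$, and let $\Delta\subseteq\mathsf P_M$ be an invariant distribution. For each section $\sigma$ of $\Delta$ defined near $q$, there is a $G$-invariant section $\sigma_G$ of $\Delta$ on $U$ with $\sigma_G(q)=\sigma(q)^H$.
\end{corollary}

\begin{proof}
Write $U=G\times_HB$ and $\lie g=\lie h\oplus\lie m$ as before. Then $\mathsf P_M|_B\cong B\times E$ equivariantly, where $E=(\lie m\oplus S)\oplus(\lie m\oplus S)^*$. The image of $H$ in $\GL(S)\times\GL(E)$ is real reductive. Multiply $\sigma$ by a bump function that has small support and equals $1$ at $q$, restrict it to $B$, and extend it by zero to a map $s:S\to E$.

For $b\in B$ we have $Rs(b)\in\Aff_s(b)\subseteq\Delta([e,b])$. Let $\sigma_G$ be the equivariant extension of $Rs|_B$ to $U$. Its value at $q$ is an $H$-fixed vector of the form $a\sigma(q)$ with $a$ of weight one, so it equals $\sigma(q)^H$.
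\end{proof}

\section{Induced Dirac structures and their reduction}

In this section $\D$ is a Dirac structure on $M$ that is invariant under an arbitrary smooth action of a Lie group $G$.

\subsection{Dirac structures on nondegenerate isotropy type manifolds}

\begin{theorem}\label{thm:Q}
Let $Q$ be a nondegenerate isotropy type manifold. The backward image
\[
\D_Q(q)=\{(v,\alpha|_{T_qQ})\mid(v,\alpha)\in\D(q),\ v\in T_qQ\}
\]
is an $N_Q$-invariant Dirac structure on $Q$. It is integrable if $\D$ is.
\end{theorem}

\begin{proof}
The fibers are Lagrangian and the invariance is clear, so we first prove smoothness. The algebra $\R[H]$ acts on $\mathsf P_M|_Q$ by bundle maps that preserve $\D$. An element of weight one fixes the vectors of $TQ$, and it does not change the restriction of a covector to $TQ$.

Fix $q_0\in Q$. By Lemma \ref{lem:alg}, some $b\in\R[H]$ of weight zero acts as the identity on $T_{q_0}M/T_{q_0}Q$. For $q$ near $q_0$, it induces an invertible map $b_q$ of $T_qM/T_qQ$. Set
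\[
p_q(\lambda)=\frac{\det(b_q-\lambda)}{\det b_q},\qquad e_q=p_q(b)\in\R[H].
\]
The coefficients of $e_q$ are smooth in $q$, and its weight is $p_q(0)=1$. By the Cayley--Hamilton theorem, $e_q$ maps $T_qM$ into $T_qQ$.

Let $(v,\alpha)\in\D(q_0)$ with $v\in T_{q_0}Q$, and choose a local section $\sigma$ of $\D$ through it. Then $q\mapsto e_q\sigma(q)$ is a section of $\D|_Q$ whose vector part is tangent to $Q$. It induces a smooth section of $\D_Q$ with value $(v,\alpha|_{T_{q_0}Q})$ at $q_0$. Hence $\D_Q$ is smooth.

Extending $e_q\sigma(q)$ to a local section of $\D$, we see that $\D_Q$ is spanned by sections related to sections of $\D$. So $\Upsilon$ vanishes on $\D_Q$ if it vanishes on $\D$.
\end{proof}

\begin{remark}
If $\D$ is Poisson, so is $\D_Q$. Indeed, let $(v,\alpha)\in\D(q)$ with $v\in T_qQ$ and $\alpha\in(T_qQ)^\circ$. An element of weight one that annihilates $(T_qQ)^\circ$ sends $(v,\alpha)$ to $(v,0)\in\D(q)$, so $v=0$. For fixed point sets of compact groups and of reductive algebraic groups, this is known from \cite{FOR} and \cite{FV}.
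\end{remark}

\subsection{Dirac structures on the quotients}
Let $Q$ be admissible. Since $\D_Q$ is $N_Q$-invariant, its forward image $\pi_Q(\D_Q)$ is a well-defined distribution in $\mathsf P_\bp$ with Lagrangian fibers.

\begin{lemma}\label{lem:r}
For each $q\in Q$ we have $r_q(\D(q)\cap\mathsf C(q))=\pi_Q(\D_Q)(\bar q)$. If {\rm(L)} holds, then also $r_q(\I(q))=\pi_Q(\D_Q)(\bar q)$.
\end{lemma}

\begin{proof}
Let $a$ have weight one and annihilate $T_qM/T_qQ$. If $(v,\alpha)\in\D(q)\cap\mathsf C(q)$, then $(av,a\alpha)$ lies in the same space and $av\in T_qQ$. Hence $r_q(v,\alpha)=r_q(av,a\alpha)$ belongs to $\pi_Q(\D_Q)(\bar q)$. The space $r_q(\D(q)\cap\mathsf C(q))$ is the forward image under $\pi_P$ of the backward image of $\D(q)$ in $P$. It is therefore Lagrangian, and the inclusion is an equality.

Assume (L), and let $(v,\alpha)\in\D(q)\cap\mathsf C(q)$. Then $\T(q)=T_qP$, and there is $\alpha'\in\V_G^\circ(q)$ with $\alpha-\alpha'\in(T_qP)^\circ\subseteq(T_qQ)^\circ$. The module $(T_qQ)^\circ$ is dual to $T_qM/T_qQ$, so it is annihilated by some $a'$ of weight one. As $\alpha'$ is $H$-fixed, $a'(v,\alpha)=(a'v,\alpha')\in\I(q)$. We conclude by \eqref{eq:ra}.
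\end{proof}

\begin{theorem}\label{thm:red}
Let $Q$ be admissible. Suppose that {\rm(L)} and {\rm(S)} hold, or that $\D_Q\cap\ker T\pi_Q$ has constant rank. Then $\pi_Q(\D_Q)$ is a Dirac structure on $\bp$. Whenever it is a Dirac structure, it is integrable if $\D$ is.
\end{theorem}

\begin{proof}
Assume (L) and (S). By Lemma \ref{lem:r}, each vector of $\pi_Q(\D_Q)(\bar q)$ equals $r_q(\sigma(q))$ for a local section $\sigma$ of $\I$. Let $\gamma$ be a local section of $\pi_Q$ through $q$. Then $y\mapsto r_{\gamma(y)}(\sigma(\gamma(y)))$ is a smooth section of $\pi_Q(\D_Q)$ through the given vector. The other claims follow from Theorem \ref{thm:Q} and Lemma \ref{lem:push}.
\end{proof}

\subsection{Comparison with reduction by descending sections}
We first determine for which actions the theorem of \cite{JR} remains true with its original hypothesis.

\begin{theorem}\label{thm:comp}
Let $Q$ be admissible.
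\begin{itemize}
\item[(i)] We always have $\D_\bp\subseteq\pi_Q(\D_Q)$. Equality holds if and only if $\D_\bp$ is a Dirac structure.
\item[(ii)] Equality holds for every invariant Dirac structure satisfying {\rm(D)} if and only if the action satisfies {\rm(L)}. In particular, this is so if $Q$ is completely reducible.
\end{itemize}
\end{theorem}

\begin{proof}
The inclusion follows from Lemma \ref{lem:r}. Since $\D_\bp$ is smooth and $\pi_Q(\D_Q)$ has Lagrangian fibers, we obtain (i).

Condition (D) gives $\D_\bp(\bar q)=r_q(\I(q))$, and under (L) this is $\pi_Q(\D_Q)(\bar q)$ by Lemma \ref{lem:r}. Conversely, the Dirac structures $TM$ and $T^*M$ satisfy (D). For them, $\pi_Q(\D_Q)$ is $T\bp$ and $T^*\bp$, respectively, and the two equalities together are (L). The last claim follows from Lemma \ref{lem:tube}.
\end{proof}

In the reductive case, the descending sections need not be found at all. Write $\K^\perp(m)=T_mM\times\V(m)^\circ$. The sections of $\D\cap\K^\perp$ are the sections of $\D$ with horizontal one-form; no invariance is asked of them.

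\begin{theorem}\label{thm:main}
Let $Q$ be a reductive isotropy type manifold. For every invariant Dirac structure $\D$ and every $q\in Q$,
\begin{equation}\label{eq:main}
\D_\bp(\bar q)=\{r_q(\sigma(q)^H)\mid\sigma\text{ is a section of }\D\cap\K^\perp\text{ defined near }q\}.
\end{equation}
If {\rm(S)} holds, then $\D_\bp$ and $\pi_Q(\D_Q)$ are the same Dirac structure on $\bp$, and it is integrable if $\D$ is.
\end{theorem}

\begin{proof}
The vector part of $\sigma(q)^H$ lies in $(T_qM)^H=T_qQ$ and its covector part is horizontal, so the right-hand side is defined. The projection onto the fixed vectors is given by an element of weight one. By \eqref{eq:ra}, $r_q(\sigma(q)^H)=r_q(\sigma(q))$ whenever $\sigma(q)\in\mathsf C(q)$. Descending sections of $\D$ are sections of $\D\cap\K^\perp$ with this property, which proves the inclusion $\subseteq$.

Conversely, apply Corollary \ref{cor:av} to a section $\sigma$ of the invariant distribution $\D\cap\K^\perp$. The section $\sigma_G$ is invariant and has a horizontal one-form. So it is a descending section of $\D$, and its value at $q$ is $\sigma(q)^H$. This proves \eqref{eq:main}.

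Assume (S). By Lemmas \ref{lem:tube} and \ref{lem:r}, each vector of $\pi_Q(\D_Q)(\bar q)$ equals $r_q(\sigma(q))$ for a local section $\sigma$ of $\I\subseteq\D\cap\K^\perp$. By \eqref{eq:main}, it lies in $\D_\bp(\bar q)$. Theorems \ref{thm:comp}(i) and \ref{thm:red} complete the proof.
\end{proof}

By Theorem \ref{thm:comp}(i), the two methods agree on a reductive $Q$ exactly when the right-hand side of \eqref{eq:main} has dimension $\dim\bp$ at every point. The two classes of examples in Section \ref{sec:actions} give the following statement.

\begin{corollary}\label{cor:main}
Suppose that $\D\cap(\T\oplus\V_G^\circ)$ is smooth. Then the two reduction methods yield the same Dirac structure
\begin{itemize}
\item[(i)] on every orbit type stratum of $M/G$, if the action is proper;
\item[(ii)] on every Luna stratum of $M/\!\!/G$, if $M$ is a closed invariant submanifold of $V$ and $G\subseteq\GL(V)$ is real reductive.
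\end{itemize}
These Dirac structures are integrable if $\D$ is.
\end{corollary}

\section{Examples}

Some hypothesis on $\D$ is needed already for free proper actions. For the form $x\,\dr x\wedge\dr y$ on $\R^2$ and the translations in $y$, the forward image is discontinuous at $x=0$. The following examples concern the other assumptions.

\begin{example}[(S) is strictly weaker than (D) for proper actions]
Let $G=\mathrm{SE}(2)$, let $H=\{\pm1\}\subseteq\mathrm{SO}(2)$ act on $\R$ by the sign, and let $M=G\times_H\R$. Choose a left invariant frame $e_1,e_2,e_3$ on $G$, with $e_1,e_2$ translations and $e_3$ the rotation. Let $\eta_1,\eta_2,\eta_3$ be its dual, and let $y$ be the coordinate on $\R$. On $G\times\R$, the sections
\[
(e_1,y^2\dr y),\qquad(\partial_y,-y^2\eta_1),\qquad(0,\eta_2),\qquad(0,\eta_3)
\]
span a Dirac structure. It is integrable, being given by a two-form along a two-dimensional foliation. The group $H$ changes each section at most by a sign, so we obtain an invariant Dirac structure on $M$.

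At $y=0$ we have $\T=\V$ and $\V_G^\circ=0$. Elsewhere, $\T=TM$ and $\V_G^\circ=\R\,\dr y$. Thus $\I$ is the line bundle spanned by $(e_1,y^2\dr y)$, and (S) holds everywhere. If $f\cdot(e_1,y^2\dr y)$ is descending, then $f$ is an odd function of $y$. So (D) fails at $y=0$. Taking the product with a Dirac manifold on which $G$ acts trivially gives examples with a singular stratum of any dimension.
\end{example}

\begin{example}[Nondegeneracy is needed in Theorem \ref{thm:Q}]
Let $V$ be any representation of $G$ such that $V/V^G$ has a trivial composition factor. There are an invariant subspace $V_1\supseteq V^G$ and a vector $v\notin V_1$ with $gv-v\in V_1$ for all $g$. On $M=V\times\R$, with $G$ acting trivially on the coordinate $t\in\R$, the subbundle $F=V_1\oplus\R(\partial_t+tv)$ is invariant and involutive.

Take $\D=F\oplus F^\circ$ and $Q=V^G\times\R$. The tangent part of $\D_Q$ is $F\cap TQ$, which is $TQ$ at $t=0$ and $V^G$ elsewhere. The backward image $\D_Q$ is the sum of this space and its annihilator, so it is discontinuous. Thus, for the fixed point set in $V\times\R$, the conclusion of Theorem \ref{thm:Q} holds for all $\D$ exactly when $Q$ is nondegenerate.
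\end{example}

\begin{example}[Complete reducibility is needed]
Let $V$ be a representation of $G$ with an invariant subspace $V_1$ that has no invariant complement. Let $V_2$ be the space of linear maps $f:V\to V_1$ whose restriction to $V_1$ is a scalar $\ell(f)$. Then $\ell$ is a nonzero fixed vector of $M=V_2^*$, and it is annihilated by every fixed covector.

Take $Q=M^G=\bp$ and $\D=T^*M$. Descending vector fields are tangent to $Q$, so both reductions are defined, and (D) holds. We have $\pi_Q(\D_Q)=T^*Q$, but every covector in $\D_\bp$ annihilates $\ell$. Consequently, \emph{a real linear algebraic group satisfies the conclusion of Corollary \ref{cor:main}{\rm(ii)}, on the isotropy type manifolds of closed orbits in all its rational representations, if and only if it is reductive.}
\end{example}

\begin{example}[Tubes are needed]
Let $\R$ act on $\R^3$ by the flow of $X=x\partial_x-y\partial_y+xy\partial_t$. The $t$-axis $Q$ is admissible and its isotropy representations are real reductive. Let $\alpha=\alpha_1\dr x+\alpha_2\dr y+\alpha_3\dr t$ be invariant near a point of $Q$. Then $X(\alpha_1)+\alpha_1+y\alpha_3=0$. Applying $\partial_y$ at $x=y=0$ gives $\alpha_3=0$ on $Q$. So (L) fails, and the two methods disagree for $\D=T^*M$, although Theorems \ref{thm:Q} and \ref{thm:red} still yield a Dirac structure on $\bp$.
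\end{example}

\begin{example}[Complete reducibility is not enough in Theorem \ref{thm:main}]\label{ex:last}
On $Y=\mathbb C^2\times\R^2$, consider the flow
\[
\psi_r(z_1,z_2,x,y)=(e^{ir}z_1,\,e^{i\sqrt2r}z_2,\,e^rx,\,e^{-r}y),
\]
and denote its restriction to $\mathbb C^2$ by the same symbol. Let $M=Y\times\R^2\times\R\times\R$, with polar coordinates $(\varrho,\vartheta)$ on the second factor and coordinates $\tau,\zeta$ on the last two. The group $G=\R\times\mathbb Z_2\times\R$ acts by $\psi$ on $Y$, by the sign on the second factor, and by translations in $\zeta$. The $(\tau,\zeta)$-plane $Q$ is a completely reducible isotropy type manifold, and $\bp$ is the $\tau$-axis.

\emph{Construction of $\D$.} For $n\ge1$, put $w_n=(\frac1n,\frac1n)\in\mathbb C^2$ and $w_n'=\psi_{5n}w_n$. Since $\sqrt2$ is badly approximable, there is $c>0$ with $|e^{is}-1|+|e^{i\sqrt2s}-1|\ge c/s$ for $s\ge1$. Hence the arcs $\{\psi_rw_n\}_{|r|\le2n}$ and $\{\psi_rw_n'\}_{|r|\le2n}$ are at distance at least a constant times $n^{-2}$. Choose smooth functions $u_n$ on $\mathbb C^2$ equal to $0$ near the first arc and to $1$ near the second. Choose bump functions $\lambda_n(\varrho)$ with disjoint supports in $(0,\infty)$, concentrated near $\frac1n$, with $\lambda_n(\frac1n)=1$. In both cases we can arrange that each derivative grows at most polynomially in $n$. Then
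\[
u=\sum_ne^{-n/2}\lambda_n(\varrho)\,u_n(z)
\]
is smooth on $M$ and flat along $\varrho=0$.

Let $p_n=(w_n,e^{-n},e^{-n})$ and $p_n'=(w_n',e^{-n},e^{-n})$. The set $\{x=y>0\}$ is a global cross-section of the flow on $\{x,y>0\}$. Bump functions on it with small enough support extend to smooth invariant functions $\varphi_n,\varphi_n'$ on $Y$ with the following properties. We have $\varphi_n(p_n)=\varphi_n'(p_n')=1$. In the region $|x|,|y|\le n$, the function $u_n$ equals $0$ on the support of $\varphi_n$ and $1$ on the support of $\varphi_n'$. For $\varrho>0$ define
\begin{gather*}
\mu=\sum_n\lambda_n\,(\varphi_n+\varphi_n'),\qquad\mu'=\sum_ne^{-n/2}\lambda_n^2\,\varphi_n',\\
\beta_0=(1-\mu)\,\dr\vartheta+\mu\,\dr\varrho-\mu'\,\dr\tau .
\end{gather*}
Let $(\theta_k(\varrho))$ be a locally finite partition of unity on $(0,\infty)$ with compact supports. For small enough $c_k>0$, the series $\beta=\sum_kc_k\theta_k\beta_0$ converges in the $C^\infty$ topology on $M$. The form $\beta$ is basic, vanishes at $\varrho=0$, and is a positive multiple of $\beta_0$ elsewhere. Let $\D$ be the graph of $\beta\wedge\dr\zeta$.

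\emph{Condition} (S) \emph{holds on all of $M$.} The covector $\beta(v)\,\dr\zeta-\dr\zeta(v)\,\beta$ is horizontal exactly when $\beta(v)=0$, and it then lies in $\V_G^\circ$. So $\I$ is the graph over $\T\cap\ker\beta$. This distribution is smooth where $\varrho>0$, because $\partial_\varrho+\partial_\vartheta$ is invariant and $\beta_0(\partial_\varrho+\partial_\vartheta)=1$.

At a point with $\varrho=0$, the action of $\mathbb Z_2$ shows that $\T$ is spanned by $\partial_\tau$, $\partial_\zeta$ and the values of descending vector fields on $Y$. The last two kinds of vector fields are sections of $\T\cap\ker\beta$. The vector $\partial_\tau$ extends to the section $\partial_\tau+u\partial_\varrho$, since $\mu u=\mu'$ near the given point.

\emph{The two methods disagree.} As $\beta$ vanishes along $Q$, we have $\pi_Q(\D_Q)=T\bp$. Suppose that a descending section of $\D$ defined at the origin has a vector part $X$ with $X(\tau)(0)\ne0$. The function $f=X(\varrho^2)$ is smooth and invariant, and $\beta(X)=0$. Let $m_n$ and $m_n'$ be the points with $Y$-components $p_n$ and $p_n'$ and with $\varrho=\frac1n$, $\vartheta=\tau=\zeta=0$. They tend to the origin, and $\beta_0(X)=0$ gives
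\[
f(m_n)=0,\qquad f(m_n')=\tfrac2n\,e^{-n/2}\,X(\tau)(m_n').
\]
On the other hand, setting $x=y=0$ moves $m_n$ and $m_n'$ by $O(e^{-n})$ to two points of a single orbit. Hence $f(m_n')-f(m_n)=O(e^{-n})$, a contradiction. So $\D_\bp\ne\pi_Q(\D_Q)$.
\end{example}

The Dirac structure in Example \ref{ex:last} is not integrable. We do not know whether Theorem \ref{thm:main} extends to completely reducible tubes when $\D$ is integrable.

\end{document}
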